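\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{cond}[thm]{Condition}

\newcommand{\mcg}{\mathrm{MCG}(S)}
\newcommand{\ml}{\mathcal{ML}(S)}
\newcommand{\pml}{\mathcal{PML}(S)}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\hb}{\partial_{h}}

\title[An elementary proof of continuity of drifts]{An elementary proof of continuity of drifts of the mapping class group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Masai proved that the drift of a non-elementary random walk on the mapping class group, acting on the Teichm\"uller space, is continuous in the transition probability.
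We give a short proof which needs no boundary of the Teichm\"uller space, no stationary measure and no contraction property of geodesics.
We show that the drift is continuous whenever the displacement of a product can be made almost additive by inserting an element of a fixed finite set that the walk can reach.
For the mapping class group, this property is read off from the intersection number.
The same method gives Masai's general theorem on distances expressed by ratios.
\end{abstract}
\maketitle

\section{Introduction}
Let a countable group $G$ act by isometries on a metric space $(X,d)$ with base point $b$, and let $\omega_n$ be the position at time $n$ of the random walk on $G$ with transition probability $\mu$.
If $\mu$ has finite first moment, then the limit
$$\ell(\mu)=\lim_{n\to\infty}\frac{d(\omega_nb,b)}{n}$$
exists and is constant almost surely. It is called the \emph{drift}.
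Subadditivity makes $\ell$ upper semicontinuous in $\mu$, so the issue in proving continuity is to find a lower bound which survives a perturbation of $\mu$.

For hyperbolic groups, continuity is due to Erschler--Kaimanovich \cite{EK}, see also \cite{GMM}.
Masai \cite{Mas} proved a continuity theorem for spaces whose distance and horofunctions are expressed by ratios.
He deduced continuity at non-elementary measures on the mapping class group $\mcg$, for both Thurston's Lipschitz distance and the Teichm\"uller distance.
The deduction relies on the boundary theory of Kaimanovich--Masur \cite{KM} and on the descriptions of the horoboundaries by Walsh \cite{Wal} and Liu--Su \cite{LS}.
A second approach uses hyperbolic behavior of geodesics.
It includes the deviation inequalities of Mathieu--Sisto \cite{MS}, and the pivotal times of Gou\"ezel \cite[Proposition 5.15]{Gou}, which Choi \cite{Cho1,Cho2} adapted to contracting isometries.
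That approach takes more work and gives more, for instance Lipschitz estimates.

In this paper we prove Masai's theorems directly.
Fix $\lambda<\ell(\mu)$, and call a time \emph{slow} if, during the next $N$ steps, the walk never gets ahead of the speed $\lambda$.
If slow times are rare, then the drift is at least about $\lambda$ (Proposition \ref{prop.slow}).
Since only $N$ steps are involved, rarity of slow times is stable under perturbation.
We show that slow times are rare (Lemma \ref{lem.rare}) as soon as
\begin{equation}\label{eq.add}
\max_{f\in F}d(gfhb,b)\geq d(gb,b)+d(hb,b)-C\qquad\text{for all }g,h\in G,
\end{equation}
where $F$ is a finite set of elements that the walk can reach.
For $\mcg$ we get (\ref{eq.add}) by a compactness argument with the intersection number, for the two distances at once.
This gives the main theorem (Theorem \ref{thm.mcg}).
Apart from Kingman's theorem, which defines the drift, its proof quotes only the classical facts on surfaces listed in Section \ref{sec.lam}.

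The ingredients have well-known relatives.
The running maximum in Proposition \ref{prop.slow} is borrowed from proofs of the maximal ergodic theorem, see \cite{Gar}.
For norms of matrices, (\ref{eq.add}) is the quasi-multiplicativity of irreducible semigroups \cite{Fen}, and we imitate its proof, with the intersection number in place of the scalar product.
Theorem \ref{thm.add} is thus a metric analogue of the continuity theorem of Furstenberg--Kifer \cite{FK} and Hennion \cite{Hen}.
In geometry, (\ref{eq.add}) is a weak form of Yang's extension lemma \cite{Yan} and of the Schottky property used in \cite{BMSS,Gou,Cho1}.
That intersection numbers control Gromov products in the Teichm\"uller space is known from \cite{Miy,Hor}.

Section \ref{sec.drift} fixes notation and recalls upper semicontinuity.
Section \ref{sec.conti} contains the probabilistic argument, and Section \ref{sec.mcg} treats $\mcg$.
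The theorem on ratios is proved in Section \ref{sec.ratio}, which is not needed for Section \ref{sec.mcg}.
There we also point out a moment hypothesis that this theorem requires for general asymmetric distances.

\section{Random walks and drift}\label{sec.drift}
Let $(X,d)$ be a possibly asymmetric metric space with base point $b$, and let $G$ be a countable group acting on $X$ by isometries.
We write $|g|:=d(gb,b)$, so that $|gh|\leq|g|+|h|$ and $|g^{-1}|=d(b,gb)$.

Given a probability measure $\mu$ on $G$, let $g_1,g_2,\dots$ be independent with law $\mu$, and put $\omega_0=1$ and $\omega_n=g_1\cdots g_n$.
We denote probability and expectation by $\PP$ and $\EE$, or by $\PP_i$ and $\EE_i$ when the law is $\mu_i$.
The measure $\mu$ has \emph{finite first moment} if
$$L(\mu):=\EE|g_1^{-1}|\quad\text{and}\quad\breve L(\mu):=\EE|g_1|$$
are finite. In this case Kingman's theorem gives, almost surely,
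$$\ell(\mu)=\lim_{n\to\infty}\frac{|\omega_n|}{n}=\lim_{n\to\infty}\frac{\EE|\omega_n|}{n}=\inf_{n\geq1}\frac{\EE|\omega_n|}{n}.$$

\begin{defi}
Probability measures $\mu_i$ converge \emph{simply} to a probability measure $\mu$ if $\mu_i(g)\to\mu(g)$ for each $g\in G$.
They converge \emph{with first moments} if moreover all these measures have finite first moment, $L(\mu_i)\to L(\mu)$ and $\breve L(\mu_i)\to\breve L(\mu)$.
\end{defi}

Simple convergence implies $\|\mu_i-\mu\|_1=2\sum_g(\mu(g)-\mu_i(g))^+\to0$, where $t^+=\max(t,0)$.
Changing the law of one step at a time, we see that every bounded function $\varphi$ of $g_1,\dots,g_N$ satisfies
\begin{equation}\label{eq.tv}
|\EE_i\varphi-\EE\varphi|\leq N\|\mu_i-\mu\|_1\sup|\varphi|.
\end{equation}
The next lemma is standard.

\begin{lem}\label{lem.usc}
If $\mu_i\to\mu$ with first moments, then $\limsup_i\ell(\mu_i)\leq\ell(\mu)$.
\end{lem}
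\begin{proof}
Fatou's lemma for the non-negative function $|g_1|+\dots+|g_n|-|\omega_n|$ on $G^n$ gives $\limsup_i\EE_i|\omega_n|\leq\EE|\omega_n|$.
Hence $\limsup_i\ell(\mu_i)\leq\EE|\omega_n|/n$ for every $n$.
\end{proof}

\section{Continuity of drift}\label{sec.conti}
\subsection{Slow times}
A \emph{height function} is a function $\psi:X\to\mathbb{R}$ with $\psi(b)=0$ and $\psi(x)-\psi(y)\leq d(x,y)$ for all $x,y\in X$.
Outside Section \ref{sec.ratio}, the only example we need is $\psi=d(\cdot,b)$.

\begin{defi}
A time $k\geq0$ is \emph{$(\lambda,N)$-slow} for $\psi$ if
$$\psi(\omega_{k+n}b)-\psi(\omega_kb)\leq\lambda n\qquad\text{for all }1\leq n\leq N.$$
\end{defi}

\begin{prop}\label{prop.slow}
Let $\mu_i\to\mu$ with first moments, and let $\psi_i$ be height functions, possibly random.
Suppose that for every $0<\lambda<\ell(\mu)$, the numbers
$$q_{i,N}:=\sup_{k\geq0}\PP_i\bigl(k\text{ is $(\lambda,N)$-slow for }\psi_i\bigr)$$
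satisfy $\lim_{N\to\infty}\limsup_{i\to\infty}q_{i,N}=0$.
Then $\ell(\mu_i)\to\ell(\mu)$.
\end{prop}
\begin{proof}
Drifts are non-negative, so by Lemma \ref{lem.usc} it suffices to prove $\liminf_i\ell(\mu_i)\geq\lambda$ for each $0<\lambda<\ell(\mu)$.
Fix $i$, $T>0$ and integers $M>N$. Along the $\mu_i$-walk, put
$$s_k:=\psi_i(\omega_kb)-\lambda k,\qquad m_k:=\max_{k\leq j\leq M}s_j.$$
For $0\leq k<M$ we have
$$m_k-m_{k+1}=(s_k-m_{k+1})^+\leq(s_k-s_{k+1})^+\leq\lambda+T+(|g_{k+1}^{-1}|-T)^+.$$
If $k\leq M-N$ and $k$ is not slow, then $s_k<m_{k+1}$, and so $m_k-m_{k+1}=0$.
Since $\lambda M-|\omega_M|\leq s_0-s_M\leq m_0-m_M$, summing over $k$ gives
$$\lambda M-|\omega_M|\leq(\lambda+T)\bigl(N+\#\{k<M\mid k\text{ is slow}\}\bigr)+\sum_{k=1}^{M}(|g_k^{-1}|-T)^+.$$
Take expectations, divide by $M$ and let $M\to\infty$. We get
$$\lambda-\ell(\mu_i)\leq(\lambda+T)\,q_{i,N}+\EE_i(|g_1^{-1}|-T)^+.$$
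The last term equals $L(\mu_i)-\EE_i\min(|g_1^{-1}|,T)$, so by (\ref{eq.tv}) it tends to $\EE(|g_1^{-1}|-T)^+$ as $i\to\infty$.
To conclude, let $i$, $N$ and $T$ tend to infinity, in this order.
\end{proof}

\subsection{Almost additive distances}
Let $\Gamma_\mu^+$ denote the semigroup generated by the support of $\mu$ and the identity.

\begin{cond}[Almost additivity]\label{cond.add}
There are a finite set $F\subset\Gamma^+_\mu$ and a constant $C$ such that $\max_{f\in F}|gfh|\geq|g|+|h|-C$ for all $g,h\in G$.
\end{cond}

Under this condition the walk has a fixed positive chance of making up any delay, wherever it stands. By trying repeatedly, it succeeds.

\begin{lem}\label{lem.rare}
Let $\mu$ have finite first moment and satisfy Condition \ref{cond.add}. Let $0<\lambda<\ell(\mu)$, and put $\Delta_n(h):=|h\omega_n|-|h|-\lambda n$. Then
$$q_N:=\sup_{h\in G}\PP\bigl(\Delta_n(h)\leq0\text{ for all }n\leq N\bigr)\longrightarrow0\qquad(N\to\infty).$$
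\end{lem}
\begin{proof}
Choose $p>0$ and $r$ so that each $f\in F$ satisfies $\PP(\omega_{r_f}=f)\geq p$ for some $0\leq r_f\leq r$. Put $c:=p/(2\#F)$.
We claim that for every $R>0$ there is $N'$ with
\begin{equation}\label{eq.chance}
\PP\Bigl(\max_{n\leq N'}\Delta_n(h)>R\Bigr)\geq c\qquad\text{for all }h\in G.
\end{equation}
Indeed, since $\lambda<\ell(\mu)$, there is $m$ such that $|\omega_m|>\lambda(r+m)+R+C$ with probability at least $1/2$.
Given $h$, Condition \ref{cond.add} and the pigeonhole principle provide $f\in F$ with
$$\PP\bigl(|hf\omega_m|-|h|>\lambda(r+m)+R\bigr)\geq\frac1{2\#F}.$$
The event $\omega_{r_f}=f$ is independent of the next $m$ steps, so $\PP(\Delta_{r_f+m}(h)>R)\geq c$.
This proves (\ref{eq.chance}) with $N'=r+m$.

Now condition on the first $N$ steps and apply (\ref{eq.chance}) to $h\omega_N$ in place of $h$.
If $\Delta_N(h)\geq-R$, then with conditional probability at least $c$ we have $\Delta_{N+n}(h)>0$ for some $n\leq N'$.
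As $\Delta_N(h)\geq-|\omega_N^{-1}|-\lambda N$ for every $h$, it follows that
$$q_{N+N'}\leq(1-c)\,q_N+\PP\bigl(|\omega_N^{-1}|+\lambda N>R\bigr).$$
The sequence $(q_N)$ is non-increasing, so its limit $q$ is at most the left-hand side.
Letting $R\to\infty$ gives $q\leq(1-c)q_N$ for every $N$. Hence $q\leq(1-c)q$, and $q=0$.
\end{proof}

\begin{thm}\label{thm.add}
If $\mu_i\to\mu$ with first moments and $\mu$ satisfies Condition \ref{cond.add}, then $\ell(\mu_i)\to\ell(\mu)$.
\end{thm}
\begin{proof}
Take $\psi_i=d(\cdot,b)$.
Conditioning on $\omega_k=h$ and applying (\ref{eq.tv}) to the next $N$ steps, we get $q_{i,N}\leq q_N+N\|\mu_i-\mu\|_1$.
By Lemma \ref{lem.rare}, Proposition \ref{prop.slow} applies.
\end{proof}

\subsection{Distances expressed by ratios}\label{sec.ratio}
In this subsection $X$ is proper and geodesic.
The \emph{horoboundary} $\hb X$ consists of the locally uniform limits of functions $d(\cdot,z)-d(b,z)$, $z\in X$, which are not themselves of this form.
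Its elements are height functions, and $G$ acts on it by $(g\psi)(x)=\psi(g^{-1}x)-\psi(g^{-1}b)$.
With $\breve\mu(g):=\mu(g^{-1})$, a probability measure $\breve\nu$ on $\hb X$ is \emph{$\breve\mu$-stationary} if $\breve\nu=\sum_g\breve\mu(g)\,g_*\breve\nu$.
The following collects Conditions 3.1, 3.2 and 3.4 of \cite{Mas}.

\begin{cond}[Ratios]\label{cond.ratio}
There are a set $\mathcal S$ and a function $\rho:(X\cup\hb X)\times\mathcal S\to[0,\infty)$, positive on $X\times\mathcal S$, such that for $x,y\in X$ and $\psi\in\hb X$,
$$d(x,y)=\log\sup_{\alpha\in\mathcal S}\frac{\rho(y,\alpha)}{\rho(x,\alpha)},\qquad
\psi(x)=\log\sup_{\alpha\in\mathcal S}\frac{\rho(\psi,\alpha)}{\rho(x,\alpha)}-c_\psi,$$
where $c_\psi$ is a constant.
Moreover, for $\PP\otimes\breve\nu$-a.e.\ $(\omega,\psi)$ there are $\epsilon,C'>0$ and $\alpha_n\in\mathcal S$ such that for all $n$,
$$|\omega_n|\leq\log\frac{\rho(b,\alpha_n)}{\rho(\omega_nb,\alpha_n)}+\epsilon,\qquad\rho(\psi,\alpha_n)\geq C'\rho(b,\alpha_n).$$
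\end{cond}

We need this condition only for the limit measures.

\begin{thm}[cf.\ {\cite[Theorem 3.6]{Mas}}]\label{thm.ratio}
Let $\mu_i\to\mu$ with first moments, and let $\breve\nu_i$ be $\breve\mu_i$-stationary measures on $\hb X$ which converge weakly to $\breve\nu$.
If $\mu$ and $\breve\nu$ satisfy Condition \ref{cond.ratio}, then $\ell(\mu_i)\to\ell(\mu)$.
\end{thm}
\begin{proof}
As Masai observed, taking $\alpha=\alpha_n$ in the formula for $\psi$ gives $\psi(\omega_nb)\geq|\omega_n|-\epsilon+\log C'-c_\psi$.
So $\psi(\omega_nb)/n\to\ell(\mu)$ for $\PP\otimes\breve\nu$-a.e.\ $(\omega,\psi)$.

Let $\psi_i$ have law $\breve\nu_i$ and be independent of the $\mu_i$-walk. We have
$$\psi_i(\omega_{k+N}b)-\psi_i(\omega_kb)=(\omega_k^{-1}\psi_i)(g_{k+1}\cdots g_{k+N}b),$$
and $\omega_k^{-1}\psi_i$ has law $\breve\nu_i$ by stationarity. Therefore
$$q_{i,N}\leq\sum_{g\in G}\PP_i(\omega_N=g)\,\breve\nu_i\{\psi\mid\psi(gb)\leq\lambda N\}.$$
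The sets on the right are closed, so weak convergence, (\ref{eq.tv}) and Fatou's lemma give
$\limsup_iq_{i,N}\leq(\PP\otimes\breve\nu)(\psi(\omega_Nb)\leq\lambda N)$.
For $\lambda<\ell(\mu)$ this tends to $0$ as $N\to\infty$, and Proposition \ref{prop.slow} applies.
\end{proof}

\begin{rmk}
We have corrected the statement of \cite[Theorem 3.6]{Mas} in two places.
First, the condition on sample paths is printed there for the reflected walk. We impose it on the walk itself, which is what the proof in \cite{Mas} uses and what the applications verify.

Second, only $\breve L(\mu_i)\to\breve L(\mu)$ is assumed there.
By (\ref{eq.tv}) this implies $L(\mu_i)\to L(\mu)$ whenever $|g|-|g^{-1}|$ is bounded, which covers all symmetric distances and Thurston's distance (Proposition \ref{prop.add}).
In general the convergence of $L$ cannot be omitted.
Give the upper half-plane the Finsler metric $\max\{|dz|/y,-dx\}$, and let $b=\sqrt{-1}$ and $\tau(z)=z+1$.
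Then $|\tau^n|=n$ and $|\tau^{-n}|=O(\log n)$ for $n\geq2$.
The Busemann function $\psi_0$ of the geodesic $t\mapsto b-t$ is fixed by $\tau$, and $\psi_0(\tau^nb)=n$.
For $i\geq2$ let
$$\mu_i=\Bigl(1-\frac1{2i}\Bigr)\delta_\tau+\frac1{2i}\delta_{\tau^{-i}},\qquad\mu=\delta_\tau,\qquad\breve\nu_i=\breve\nu=\delta_{\psi_0}.$$
Each of these walks eventually stays among the positive powers of $\tau$.
So Condition \ref{cond.ratio} holds for all of them, with $\mathcal S=X$, $\rho(x,\alpha)=e^{d(\alpha,x)}$, $\rho(\psi,\alpha)=e^{\psi(\alpha)}$ and $\alpha_n=\omega_nb$.
We have $\breve L(\mu_i)\to1=\breve L(\mu)$, but $\ell(\mu_i)\to1/2$ while $\ell(\mu)=1$.
\end{rmk}

\section{Application to the mapping class group}\label{sec.mcg}
\subsection{Measured laminations}\label{sec.lam}
Let $S$ be an orientable surface of finite type, of genus $\mathsf g$ with $\mathsf p$ punctures, where $3\mathsf g+\mathsf p-3>0$.
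Fix a point $b$ of the Teichm\"uller space $\mathcal T(S)$.
Let $\ml$ be the space of compactly supported measured geodesic laminations, or equivalently of measured foliations.
Its projectivization $\pml$ is compact, and weighted essential simple closed curves are dense in $\ml$.
We use the following classical facts.

\begin{enumerate}
\item[(F1)] The intersection number $\iota$ on $\ml\times\ml$ is continuous, symmetric, homogeneous in each variable and $\mcg$-invariant. It vanishes exactly when the two supports do not cross \cite{Bon,FLP}.
\item[(F2)] If $\phi$ is pseudo-Anosov and $\xi\neq0$, then $[\phi^n\xi]$ converges in $\pml$ to one of the two fixed points of $\phi$. If $[\zeta]$ is one of these points, then $\iota(\zeta,\eta)>0$ whenever $[\eta]\neq[\zeta]$ \cite{FLP,Iva}.
\item[(F3)] Every non-zero $\xi\in\ml$ has one of the following properties.
\begin{enumerate}
\item[(a)] Every non-zero $\eta$ with $\iota(\xi,\eta)=0$ has the same support as $\xi$.
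\item[(b)] There is an essential simple closed curve $\gamma$ such that $\iota(\xi,\eta)=0$ implies $\iota(\gamma,\eta)=0$.
\end{enumerate}
\item[(F4)] Dehn twists satisfy $T_{f\gamma}=fT_\gamma f^{-1}$, and $T_\gamma$ commutes with $T_{\gamma'}$ if and only if $\iota(\gamma,\gamma')=0$. The group $\mcg$ is residually finite \cite{Gro}, \cite[Sections 3.3 and 6.4]{FM}.
\end{enumerate}

Fact (F3) is a form of the structure theorem for laminations \cite{CB,CEG}.
Namely, let $\Lambda$ be a minimal component of $\xi$. If $\Lambda$ is a closed curve, take $\gamma=\Lambda$.
Otherwise $\Lambda$ fills a subsurface $Y$ with geodesic boundary, and a minimal lamination which does not cross $\Lambda$ either equals $\Lambda$ or misses the interior of $Y$.
Then (a) holds if $Y=S$, and otherwise (b) holds for a boundary curve $\gamma$ of $Y$.

As in \cite{Mas}, a probability measure $\mu$ on $\mcg$ is \emph{non-elementary} if the \emph{group} $\Gamma_\mu$ generated by its support contains two pseudo-Anosov elements with disjoint fixed point sets in $\pml$.
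The next lemma plays the role of irreducibility for matrices.

\begin{lem}\label{lem.irr}
Let $\mu$ be non-elementary. For all non-zero $\xi,\eta\in\ml$, there is $f\in\Gamma_\mu^+$ with $\iota(f\xi,\eta)>0$.
\end{lem}
\begin{proof}
We first prove the statement with $\Gamma_\mu$ in place of $\Gamma_\mu^+$.
Suppose $\iota(f\xi,\eta)=0$ for all $f\in\Gamma_\mu$.
Taking for $f$ the powers of a pseudo-Anosov $\phi\in\Gamma_\mu$, we see from (F1) and (F2) that $[\eta]$ is a fixed point of $\phi$.
This holds for every such $\phi$, contradicting the assumption on $\mu$.

Now suppose $\iota(f\xi,\eta)=0$ for all $f\in\Gamma_\mu^+$.
If $\eta$ satisfies (a), then all these $f\xi$, including $\xi$, have the same support.
This support is then invariant under $\Gamma_\mu$, so $\iota(f\xi,\xi)=0$ for all $f\in\Gamma_\mu$, contrary to the first paragraph.
If $\xi$ satisfies (a), we argue in the same way with the laminations $f^{-1}\eta$.

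Hence $\xi$ and $\eta$ satisfy (b), with curves $\gamma$ and $\gamma'$ respectively.
For $f\in\Gamma_\mu^+$, the equality $\iota(\xi,f^{-1}\eta)=0$ gives $\iota(f\gamma,\eta)=0$, and then $\iota(f\gamma,\gamma')=0$. By (F4) this means that
\begin{equation}\label{eq.comm}
[fT_\gamma f^{-1},T_{\gamma'}]=1.
\end{equation}
A subsemigroup of a finite group is a subgroup, so $\Gamma_\mu^+$ and $\Gamma_\mu$ have the same image in every finite quotient of $\mcg$.
By residual finiteness, (\ref{eq.comm}) therefore holds for all $f\in\Gamma_\mu$.
Thus $\iota(f\gamma,\gamma')=0$ for all $f\in\Gamma_\mu$, again contrary to the first paragraph.
\end{proof}

\subsection{Thurston's Lipschitz distance and the Teichm\"uller distance}
By the formulas of Thurston \cite{Thu} and Kerckhoff \cite{Ker}, these distances are
$$d_{\mathrm{Th}}(x,y)=\log\sup_\alpha\frac{\mathrm{Len}_y(\alpha)}{\mathrm{Len}_x(\alpha)},\qquad
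d_{\mathcal T}(x,y)=\log\sup_\alpha\frac{\mathrm{Ext}_y(\alpha)^{1/2}}{\mathrm{Ext}_x(\alpha)^{1/2}}.$$
Here $\alpha$ runs over the essential simple closed curves, and $\mathrm{Len}$ and $\mathrm{Ext}$ are the hyperbolic and the extremal length.
Let $d$ be either distance, and accordingly let $\|\cdot\|$ be $\mathrm{Len}_b$ or $\mathrm{Ext}_b^{1/2}$.
This function extends continuously to $\ml$, is homogeneous of degree one, and is positive away from $0$ \cite{Ker,Thu}.
So $\mathcal P:=\{\alpha\in\ml\mid\|\alpha\|=1\}$ is compact, and the formulas above give
\begin{equation}\label{eq.norm}
e^{|g|}=\sup_{\alpha\neq0}\frac{\|\alpha\|}{\|g^{-1}\alpha\|}=\max_{\alpha\in\mathcal P}\|g\alpha\|\qquad(g\in\mcg).
\end{equation}

\begin{prop}\label{prop.add}
Let $\mu$ be non-elementary. Then Condition \ref{cond.add} holds, and the function $|g|-|g^{-1}|$ is bounded on $\mcg$.
\end{prop}
The second assertion is also a consequence of the work of Choi--Rafi \cite{CR}.
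\begin{proof}
By Lemma \ref{lem.irr}, the open sets $\{(\xi,\eta)\mid\iota(f\xi,\eta)>0\}$, $f\in\Gamma_\mu^+$, cover $\mathcal P\times\mathcal P$.
By compactness and homogeneity, there are a finite set $F\subset\Gamma_\mu^+$ and $K\geq1$ such that for all $\xi,\eta\in\ml$,
$$\iota(\xi,\eta)\leq K\|\xi\|\|\eta\|,\qquad\max_{f\in F}\iota(f\xi,\eta)\geq K^{-1}\|\xi\|\|\eta\|.$$
Given $g,h\in\mcg$, use (\ref{eq.norm}) to choose $\alpha,\beta\in\mathcal P$ with $\|h\alpha\|=e^{|h|}$ and $\|g^{-1}\beta\|=e^{|g^{-1}|}$.
For some $f\in F$ we then have
$$Ke^{|gfh|}\geq\iota(gfh\alpha,\beta)=\iota(fh\alpha,g^{-1}\beta)\geq K^{-1}e^{|h|+|g^{-1}|}.$$
Hence
\begin{equation}\label{eq.key}
\max_{f\in F}|gfh|\geq|g^{-1}|+|h|-2\log K.
\end{equation}
Taking $h=1$ gives $|g^{-1}|\leq|g|+D$, where $D:=2\log K+\max_{f\in F}|f|$.
Replacing $g$ by $g^{-1}$ gives $|g^{-1}|\geq|g|-D$.
This proves the second assertion, and turns (\ref{eq.key}) into Condition \ref{cond.add} with $C=D+2\log K$.
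\end{proof}

We arrive at the main theorem. Only the limit measure has to be non-elementary.

\begin{thm}[{\cite[Theorems 4.5 and 4.11]{Mas}}]\label{thm.mcg}
Equip $\mathcal T(S)$ with Thurston's Lipschitz distance or with the Teichm\"uller distance.
Let $\mu_i$ and $\mu$ be probability measures on $\mcg$ with finite first moment, and let $\mu$ be non-elementary.
If $\mu_i\to\mu$ simply and $\breve L(\mu_i)\to\breve L(\mu)$, then $\ell(\mu_i)\to\ell(\mu)$.
\end{thm}
\begin{proof}
By Proposition \ref{prop.add}, $L-\breve L$ is the mean of a bounded function on $\mcg$, so (\ref{eq.tv}) gives $L(\mu_i)\to L(\mu)$.
By the same proposition $\mu$ satisfies Condition \ref{cond.add}, and Theorem \ref{thm.add} applies.
\end{proof}

\end{document}
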